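# Grain boundaries and defects of stripe patterns in two models for block copolymers

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider two sharp-interface energies for symmetric diblock copolymer melts in the plane: the Ohta–Kawasaki energy and the Monge–Kantorovich energy studied by Peletier and Veneroni. Both favour stripes of width $2\varepsilon$. We describe arbitrary patterns whose energy exceeds that of perfect stripes by $O(\varepsilon)$, enough to pay for grain boundaries and $O(1/\varepsilon)$ dislocations.

We first prove a rigidity estimate with optimal exponent: the excess energy controls the mean square local distance to perfect stripes. We deduce that the stripe direction is strongly compact at order $\varepsilon$, which fails at any larger order. On the torus we identify the limit energy, up to constant factors, for all direction fields of bounded variation. A boundary with normal $\nu$ between grains with misorientation $\vartheta$ and mean stripe normal $\bar n$ has a cost comparable to $\vartheta^3+\vartheta|\bar n\cdot\nu|$ per unit length.

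Finally, the least excess energy in a smooth container is $O(\varepsilon^2)$ for a tube, of order $\varepsilon^2|\log\varepsilon|$ for a disc, and of order $\varepsilon$ for every other shape.

**AMS Cl.** 49J45, 49Q20, 82D60.

## 1 Introduction

### 1.1 Striped patterns and their defects

A large striped sample is rarely perfect. It breaks into grains, and it contains dislocations, targets and U-turns. A variational theory of stripes therefore has two tasks: to show that perfect stripes have the least energy, and to determine which imperfections occur at which cost.

The first task has been carried out for several isotropic models. Daneri and Runa [DR] treated power-law interactions near a critical parameter, and Reggiani [Re] recently settled the symmetric Ohta–Kawasaki energy.

The second task has mainly been studied in reduced models, where a phase or a direction field is given from the start [ADM, DKMO, JK, EINP, GMPS]. For an energy whose unknown is the pattern itself, Peletier and Veneroni [PV] found the Gamma-limit at order $\varepsilon^2$. At that order the limiting direction field has no defects. They asked for rescalings that admit defects, and identified strong compactness as the obstacle. We remove this obstacle up to the largest possible scale, both for their energy and for that of Ohta and Kawasaki.

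### 1.2 Diblock copolymers

Throughout, $\Omega$ is either the torus $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ or a bounded connected open set with smooth boundary. A *pattern* is a function $u\in BV(\Omega;\{0,1\})$ with mean $1/2$. If $\Omega$ has a boundary, we require $u=0$ there, as in [PV]. The two energies are
$$
\mathcal F^{MK}_\varepsilon(u)=\varepsilon\int_\Omega|\nabla u|+\frac1\varepsilon\,d(u,1-u),\qquad
\mathcal F^{OK}_\varepsilon(u)=\frac{4\varepsilon}3\int_\Omega|\nabla u|+\frac1{\varepsilon^2}\|2u-1\|_{H^{-1}}^2 .
$$
Here $d$ is the Monge–Kantorovich distance, and $\|f\|_{H^{-1}}^2$ is the minimum of $\int|E|^2$ over fields with $\operatorname{div}E=f$ and zero normal trace. The factor $4/3$ is a normalization.

Let $\chi(t)=-\operatorname{sgn}\cos(\pi t/2)$. The letter $\ell$ always denotes an affine function with $|\nabla\ell|=1$. *Perfect stripes* are given by $2u-1=\chi(\ell(x/\varepsilon))$, and have energy $1$ per unit area in both models. We write $\mathcal F_\varepsilon$ for either energy and set
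$$
\mathcal G_\varepsilon=\varepsilon^{-2}\bigl(\mathcal F_\varepsilon-|\Omega|\bigr).
$$

### 1.3 The limit problem

Write $n(\theta)=(\cos\theta,\sin\theta)$. A *line field* is a measurable field of projections $P=n(\theta)^\perp\otimes n(\theta)^\perp$, with $\theta\in\mathbb R/\pi\mathbb Z$. Thus $n$ is the normal to the stripes.

Let $P_\varepsilon$ be the projection onto the tangent of the interface of $u_\varepsilon$. We write $u_\varepsilon\to P$ if
$$
\varepsilon\int_\Omega\phi(x,P_\varepsilon(x))\,d|\nabla u_\varepsilon|\longrightarrow\frac12\int_\Omega\phi(x,P(x))\,dx\quad\text{for all continuous }\phi .
$$
This is the strong convergence of measure-function pairs used in [PV].

The matrix $M(P)=\int_0^\theta n(3t)\otimes n(t)\,dt$ is $\pi$-periodic in $\theta$, so it depends only on $P$. Our limit functional is the total variation
$$
\mathcal I(P)=|\operatorname{div}M(P)|(\overline\Omega),
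$$
with $\mathcal I(P)=\infty$ if the divergence is not a measure. If $\Omega$ has a boundary, $P$ is first extended to a neighbourhood of $\overline\Omega$ by the tangents of the curves parallel to $\partial\Omega$.

For $P\in BV(\mathbb T^2)$ the chain rule gives
$$
\mathcal I(P)=\int|n\cdot D^d\theta|+\int_{J_P}\sin\vartheta\,\Bigl(\cos^4\tfrac\vartheta2\,(\bar n\cdot\nu)^2+\sin^4\tfrac\vartheta2\,(\bar n^\perp\cdot\nu)^2\Bigr)^{1/2}d\mathcal H^1. \tag{1.1}
$$
Here $D^d\theta$ is the diffuse part of the derivative and $\nu$ is the normal to the jump set $J_P$. The angle between the two stripe normals is $\vartheta\in[0,\pi/2]$, and $\bar n$ is their bisector. The last integrand is comparable to
$$
\vartheta^3+\vartheta\,|\bar n\cdot\nu|. \tag{1.2}
$$

### 1.4 The main results

The letter $C$ denotes universal constants. The constant $C_\Omega\ge0$ depends only on $\Omega$, and is zero on the torus. For $B_{10\varepsilon}(x)\subset\Omega$ put
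$$
\operatorname{dist}_\varepsilon(x)=\min_\ell\ \varepsilon^{-2}\int_{B_{10\varepsilon}(x)}\bigl|2u(y)-1-\chi(\ell(y/\varepsilon))\bigr|\,dy .
$$
All three theorems hold for both energies.

**Theorem 1.1 (Rigidity).** *For small $\varepsilon$ and every pattern $u$,*
$$
\int\operatorname{dist}_\varepsilon(x)^2\,dx\le C\bigl(\mathcal F_\varepsilon(u)-|\Omega|+C_\Omega\,\varepsilon^2\bigr).
$$

**Theorem 1.2 (The grain-boundary scale).** *Let $\varepsilon\to0$ along any sequence.*

1. (Compactness) *If $\varepsilon\mathcal G_\varepsilon(u_\varepsilon)$ is bounded above, then a subsequence of $u_\varepsilon$ converges to a line field.*
2. (Lower bound) *If $u_\varepsilon\to P$, then $\liminf\varepsilon\mathcal G_\varepsilon(u_\varepsilon)\ge C^{-1}\mathcal I(P)$.*
3. (Upper bound) *If $\Omega=\mathbb T^2$ and $P\in BV$, there are patterns $u_\varepsilon\to P$ with $\limsup\varepsilon\mathcal G_\varepsilon(u_\varepsilon)\le C\,\mathcal I(P)$.*
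4. (Point defects) *If $u_\varepsilon\to P$ and $\varepsilon\mathcal G_\varepsilon(u_\varepsilon)\to0$, then $P$ is locally Lipschitz with $P\operatorname{div}P=0$ outside a finite set of targets and U-turns. On the torus, $P$ is constant.*

A *tube* is the region between two parallel closed curves, swept out without overlap by their common normal segments.

**Theorem 1.3 (Confinement).** *Let $\Omega$ be a smooth bounded domain. As $\varepsilon\to0$, the quantity $\inf\mathcal F_\varepsilon-|\Omega|$*

- *is $O(\varepsilon^2)$ if $\Omega$ is a tube;*
- *lies between two positive multiples of $\varepsilon^2|\log\varepsilon|$ if $\Omega$ is a disc;*
- *lies between two positive multiples of $\varepsilon$ in all other cases.*

### 1.5 Discussion

**Sharpness.** The exponent in Theorem 1.1 is optimal. Stripes whose width is wrong by a relative amount $t$ have $\operatorname{dist}_\varepsilon$ of order $t$ and excess energy of order $t^2$.

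The scale in Theorem 1.2 is also optimal. By Lemma 2.2 below, a chequerboard of two directions with squares of side $h$ has $\varepsilon\mathcal G_\varepsilon\le C/h$. Letting $h\to0$ arbitrarily slowly destroys compactness.

**Interpretation.** The first term of (1.2) is the cost of a symmetric chevron, and has the cubic form known from the Aviles–Giga functional [JK]. The second term counts dislocations. It lacks the Read–Shockley logarithm of crystals [FGS], because a dislocation in a stripe pattern has finite energy.

For smooth fields $\mathcal I(P)=\int|P\operatorname{div}P|$. At order $\varepsilon$, the eikonal equation of [PV] thus turns from a constraint into a penalty.

**Earlier work.** The proofs build on three sources.

- The kernel in Section 3.1, and the splitting of the excess energy into a geometric and a spectral part, are due to Reggiani [Re], who also determined the case of equality. We localize his identity and prove its quantitative stability.
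- The estimate along transport rays is due to Peletier and Röger [PR].
- Even entropies, their use as an unoriented curl, and the classification of fields without entropy production are due to Goldman, Merlet, Pegon and Serfaty [GMPS]. The use of compensated compactness follows [DKMO].

**What is not proved.** We do not identify the exact Gamma-limit at order $\varepsilon$. The upper and lower bounds differ by a constant factor, and the upper bound is restricted to $BV$ fields on the torus.

### 1.6 Plan of the paper

Section 2 contains the basic construction of patterns and recalls the structure of optimal transport. Section 3 proves Theorem 1.1. Section 4 proves parts 1, 2 and 4 of Theorem 1.2, and Section 5 proves part 3. Section 6 proves Theorem 1.3.

## 2 Preliminaries and preparation

### 2.1 Rescaling

Put $D=\Omega/\varepsilon$ and $U(x)=2u(\varepsilon x)-1$. Let $A^\pm=\{x\in D:U(x)=\pm1\}$. Let $\Gamma$ be the jump set, $\nu$ the normal pointing out of $A^+$, and $\mathcal S$ the length measure on $\Gamma$. Then
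$$
\mathcal G^{MK}_\varepsilon=\mathcal S(D)+d(1_{A^+},1_{A^-})-|D|,\qquad
\mathcal G^{OK}_\varepsilon=\tfrac43\mathcal S(D)+\|U\|^2_{H^{-1}}-|D| .
$$
If $\operatorname{div}E=U$ with zero normal trace, the two nonlocal terms are at most $\int|E|$ and $\int|E|^2$ respectively.

A *weight* is a $C^2$ function $\zeta$ on the plane or torus with values in $[0,1]$. It satisfies $|\nabla\zeta|^2\le2\zeta\|\nabla^2\zeta\|_\infty$. For any $E\in L^2$ with $g:=U-\operatorname{div}E\in L^1$, define
$$
\mathcal E_\zeta(U,E)=\frac43\int\zeta\,d\mathcal S+\int_D\zeta\,\bigl(|E|^2-1+2|g|\bigr),\qquad
\mathcal R_\zeta=\|\nabla^2\zeta\|_\infty\bigl(|\Sigma|+\mathcal S(\Sigma)\bigr),
$$
where $\Sigma$ is the closed $2$-neighbourhood of $\operatorname{supp}\nabla\zeta$.

### 2.2 Needles

Suppose that through each point $y$ of a subset of $\Gamma$ passes a segment $y+t\tau(y)$, $-b(y)<t<a(y)$, where $\tau$ is a countably Lipschitz unit field. The map $(y,t)\mapsto y+t\tau(y)$ has Jacobian $J=c+\kappa t$. Here $c=\tau\cdot\nu$, and $\pm\kappa$ is the rate at which $\tau$ turns along $\Gamma$.

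We call the segments *needles* if they are disjoint, $J>0$ on them, $U=-\operatorname{sgn}t$, and both halves have the same mass:
$$
m=\int_{-b}^0J\,dt=\int_0^aJ\,dt .
$$
Put $\sigma(t)=m-\bigl|\int_0^tJ\bigr|$. Define $E=\sigma\tau/J$ on the union $\mathcal N$ of the needles and $E=0$ elsewhere. The area formula gives $\operatorname{div}E=U1_{\mathcal N}$. The defect of a needle is
$$
w=(1-c)+\kappa^2+(m-1)^2 .
$$

**Lemma 2.1.** *If $w$ is sufficiently small, then*
$$
1+\int_{-b}^a(\sigma-J)\,dt\le Cw,\qquad
\frac43\zeta(y)+\int_{-b}^a\zeta(y+t\tau)\Bigl(\frac{\sigma^2}J-J\Bigr)dt\le Cw+C\|\nabla^2\zeta\|_\infty .
$$
*The last term is absent if $\zeta$ is constant on the needle.*

Integrated over $y$, the left-hand sides are the contributions of $\mathcal N$ to $\mathcal S(D)+\int|E|-|D|$ and to $\mathcal E_\zeta$.

*Proof.* For $\zeta\equiv1$ both left-hand sides are smooth functions of $(c,\kappa,m)$, even in $\kappa$. At $\kappa=0$ they equal $1+m^2/c-2m$ and $\frac43+\frac{2m^3}{3c^2}-2m$. Both vanish at $c=m=1$, together with their $m$-derivatives. Hence they are $O(w)$.

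For general $\zeta$, expand $\zeta$ about $y$. The linear term is $\nabla\zeta(y)\cdot\tau$ times a smooth function that is odd in $\kappa$. It is therefore at most $C|\kappa||\nabla\zeta|\le C\kappa^2+C\|\nabla^2\zeta\|_\infty$. ∎

### 2.3 Patterns with a prescribed phase

**Lemma 2.2.** *There is $\omega_0>0$ with the following property. Let $X\subset D$ be compact. Let $\varphi$ be a smooth function on $\overline D\setminus X$, defined locally and up to the substitutions $\varphi\mapsto\pm\varphi+4j$, $j\in\mathbb Z$. Assume that*
$$
\omega(x):=\sup_{(B_{10}(x)\cap D)\setminus X}\Bigl(\bigl||\nabla\varphi|-1\bigr|+|\nabla^2\varphi|+|\nabla^3\varphi|\Bigr)\le\omega_0 .
$$
*If $D$ has a boundary, assume also that $\varphi\in4\mathbb Z$ on $\partial D$ and $\operatorname{dist}(X,\partial D)\ge30$. Then there is a pattern with*
$$
\mathcal G_\varepsilon\le C\int_{D\setminus X}\omega^2+C\,|X+B_1|
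$$
*for both energies. Its interface has length at most $C$ in each unit disc. At distance more than $10$ from $X$, the domain is covered by needles with $w\le C\omega^2$, and the interface is within $C\omega$ of the curves on which $\varphi$ is an odd integer.*

*Proof.* The curves $\{\varphi\in2\mathbb Z\}$ divide $D\setminus X$ into layers. Each layer contains a central curve on which $\varphi$ is odd. Cut the central curves into arcs of length between $1$ and $2$, and keep the arcs at distance more than $5$ from $X$. Through each point of a kept arc, draw the normal segment across the layer. For small $\omega_0$ these segments are disjoint. They cover $D$ except for a set $A$ within distance $10$ of $X$.

In normal coordinates the area element is $1+kt$, and a segment ends at $t_\pm=\pm1+O(\omega)$. The curvature $k$, and the derivatives of $k$ and $t_\pm$ along the central curve, are $O(\omega)$. The point $t_*$ that halves the mass of the segment is a smooth function of $(t_\pm,k)$. So $t_*$ and its derivative are $O(\omega)$.

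Place the interface at $t_*$, and give each half of the segment the value that $\chi(\varphi)$ takes at its outer end. This creates no jump between adjacent layers, and gives $U=-1$ on $\partial D$. The segments are now needles with $1-c=O(\omega^2)$ and $|\kappa|+|m-1|=O(\omega)$. By Lemma 2.1 they contribute at most $C\int\omega^2$.

To fill $A$, use a grid of squares with side between $1/2$ and $1$. In each square $Q$ meeting $A$, the perimeter of $A$ is at most $C$. Split $A\cap Q$ by a vertical line into two parts of equal area, and set $U=\pm1$ on them. Add to $E$ a solution of $\operatorname{div}E'=U1_{A\cap Q}$ in $Q$ with zero normal trace and $\|E'\|_{L^2}\le C$. Each such square costs at most $C$, and there are at most $C|X+B_1|$ of them. ∎

**Example 2.3.** If $\Omega$ is a tube, let $\varphi$ be $1+O(\varepsilon)$ times the distance to one component of $\partial D$. Choose the factor so that $\varphi\in4\mathbb Z$ on the other component. Then $X=\emptyset$ and $\omega=O(\varepsilon)$, so $\mathcal G_\varepsilon\le C_\Omega$. By Lemma 2.1, also $\mathcal E_\zeta\le C_\Omega$ whenever $\|\nabla^2\zeta\|_\infty\le C_\Omega\varepsilon^2$.

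### 2.4 The mass transport problem

Suppose that $\Gamma$ is smooth and $A^+$ is compactly contained in $D$. We use the following facts about the optimal transport from $A^+$ to $A^-$; see [CFM], [PR, Section 7] and [PV, Sections 2.1 and 3.3]. They hold equally on the torus [FM].

Mass moves along transport rays, whose interiors are disjoint. Let $\Gamma_0$ be the set of $y\in\Gamma$ at which the interior of a ray leaves $A^+$ transversally, and let $\tau(y)$ be the direction of transport. The field $\tau$ is countably Lipschitz, and for almost every $y$ the Jacobian $J=c+\kappa t$ is positive inside the ray.

Follow the ray backwards from $y\in\Gamma_0$ for as long as it stays in $A^+$, up to $t=-b(y)$. These backward segments cover $A^+$ once, up to a null set. The transport disintegrates along rays: the mass $m(y)=\int_{-b}^0J$ is delivered to the same ray, with a density $\tilde J_y\le J$ on $\{t>0\}$.

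In particular the ray extends to the point $t=a(y)$ defined by $\int_0^aJ=m$. We set $m=a=b=0$ on $\Gamma\setminus\Gamma_0$.

## 3 Proof of the rigidity estimate

### 3.1 A local energy density

Let $K(x)=\frac1{2\pi}\operatorname{arcosh}(1/|x|)$ for $|x|<1$ and $K=0$ otherwise, and let $H(z)=\frac12K(z/2)$. The one-dimensional marginals of $K$ and $H$ are $\frac12(1-|t|)_+$ and $\frac14(2-|t|)_+$. Hence $\widehat K(k)=(1-\cos|k|)/|k|^2$ and $\widehat H(k)=\sin^2|k|/|k|^2$, and
$$
\int H=1,\qquad\int|z\cdot\nu|\,H(z)\,dz=\frac23,\qquad H=2K+\Delta(K*K). \tag{3.1}
$$
Moreover $\nabla K\in L^1$. The operator $\mathcal WU=U+\Delta K*U$ acts on one-dimensional functions by
$$
\mathcal W(h\circ\ell)=\tfrac12\bigl(h(\ell+1)+h(\ell-1)\bigr). \tag{3.2}
$$

Let $N(x,z)$ be the number of jumps of $U$ on the segment from $x-z/2$ to $x+z/2$, and let $\bar N\in\{0,1\}$ be its parity. Put $V=K*U$, so that $|V|\le1/2$, and let $F=E+\nabla V$. Define
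$$
e_0(x)=2\int(N-\bar N)(x,z)\,H(z)\,dz,\qquad e=e_0+|F|^2+|g|\ge0 .
$$
Note that
$$
\mathcal WU=\operatorname{div}F+g. \tag{3.3}
$$

**Lemma 3.1.** *If $\operatorname{supp}\zeta$ lies in $D$, at distance more than $2$ from $\partial D$, then $\int\zeta e\le2\mathcal E_\zeta(U,E)+C\mathcal R_\zeta$.*

*Proof.* Write $\approx$ for equality up to $O(\mathcal R_\zeta)$, and set
$$
\mathcal B=\iint\zeta\bigl(\tfrac{y+y'}2\bigr)H(y-y')\,U(y)U(y')\,dy\,dy'.
$$
By slicing,
$$
\int\zeta(x)N(x,z)\,dx=\int\!\!\int_{-1/2}^{1/2}\zeta(y+sz)\,|z\cdot\nu|\,ds\,d\mathcal S(y).
$$
In the Taylor expansion of $\zeta(y+sz)$ the linear term integrates to zero. Since $U(x+z/2)U(x-z/2)=1-2\bar N$, (3.1) gives
$$
\int\zeta e_0\approx\frac43\int\zeta\,d\mathcal S-\int\zeta+\mathcal B .
$$

Next, expanding $|F|^2$ and integrating by parts,
$$
\int\zeta|E|^2=\int\zeta|F|^2+\int\zeta\bigl(2UV-|\nabla V|^2\bigr)-2\int\zeta Vg+2\int V\nabla\zeta\cdot F+\int V^2\Delta\zeta .
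$$
We claim that the second integral on the right is $\approx\mathcal B$. Write it as a quadratic form in $U(y)U(y')$. The term $2UV$ carries the factor $\zeta(y)+\zeta(y')$. The term $|\nabla V|^2$ has kernel
$$
\int\zeta(x)\,\nabla K(x-y)\cdot\nabla K(x-y')\,dx .
$$
Here the product of gradients is invariant under $x\mapsto y+y'-x$. In both terms we may therefore replace $\zeta$ by its value at $(y+y')/2$, with an error of second order. The last identity in (3.1) proves the claim.

Eliminating $\mathcal B$,
$$
\int\zeta\bigl(e_0+|F|^2\bigr)\approx\frac43\int\zeta\,d\mathcal S+\int\zeta\bigl(|E|^2-1\bigr)+2\int\zeta Vg-2\int V\nabla\zeta\cdot F .
$$
The lemma follows from $|V|\le1/2$ and $|\nabla\zeta||F|\le\frac12\zeta|F|^2+\|\nabla^2\zeta\|_\infty1_\Sigma$. ∎

### 3.2 Both energies control the density

**Lemma 3.2.** *Let $A^+$ be compactly contained in $D$, and let $\zeta$ be as in Lemma 3.1. Then there is a field $E$ with $\mathcal E_\zeta(U,E)\le C\mathcal G^{MK}_\varepsilon+C\mathcal R_\zeta$.*

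*Proof.* We may assume that $\Gamma$ is smooth. Indeed, $A^+$ can be approximated in $L^1$ and in perimeter by smooth sets of the same area. The fields $E$ and $g$ constructed below are uniformly bounded on $\operatorname{supp}\zeta$, and $\mathcal E_\zeta$ is lower semicontinuous under their weak convergence. Write $\mathcal G=\mathcal G_\varepsilon^{MK}$.

*Step 1: the estimate along rays.* Let $\xi$ be $\frac12$-Lipschitz, so that $t\mapsto t-\xi(y+t\tau)$ is increasing. Since $\tilde J_y\le J$,
$$
\int(t-\xi)\tilde J_y\,dt\ge\int_0^a(t-\xi)J\,dt .
$$
Integrating over $y$ and using $|D|=2\int m\,d\mathcal S$, we get
$$
\mathcal G\ge\int_\Gamma w_1\,d\mathcal S+\int_{A^-}\xi-\int_{\Gamma_0}\int_0^a\xi J\,dt\,d\mathcal S,\qquad
w_1:=1+\int_{-b}^a|t|J\,dt-2m. \tag{3.4}
$$
Let $t(\mu)=(\sqrt{c^2+2\kappa\mu}-c)/\kappa$ be the inverse of $t\mapsto\int_0^tJ$. Then $t(\mu)-t(-\mu)\ge2\mu/c+\kappa^2\mu^3/c^5$. Integration over $0<\mu<m$ gives the inequality of [PR]:
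$$
w_1\ge(m-1)^2+\Bigl(\frac1c-1\Bigr)m^2+\frac{\kappa^2m^4}4\quad\text{on }\Gamma_0 .
$$
Off $\Gamma_0$ we have $w_1=1$. Thus $m\le C(1+w_1)$, and $w\le Cw_1$ when $w_1$ is small. Taking $\xi=0$ in (3.4) gives $\int w_1\,d\mathcal S\le\mathcal G$.

*Step 2: most rays are needles.* Fix a small constant $\eta$. Let $G$ be the set of $y\in\Gamma_0$ with $w_1\le\eta$ whose forward segment $0<t<a$ does not meet $\Gamma$. We claim that $\mathcal S(\Gamma\setminus G)\le C\mathcal G$.

By Chebyshev's inequality it suffices to consider the set $\Gamma_1$ of points with $w_1\le\eta$ whose forward segment does meet $\Gamma$. Let $y'=y+t'\tau$ be the first such meeting point. The ray arrives at $y'$ from outside $A^+$, so $y'\notin\Gamma_0$.

By Lusin's theorem we may take $\Gamma_1$ compact, with $y'$ and $t'$ continuous on it. The points $y'$ then form a compact set $\Gamma'\subset\Gamma\setminus\Gamma_0$. For small $r$, the segments $t'-r<t<t'$ are disjoint. Their total area is at least $\frac r2\mathcal S(\Gamma_1)$, because $J\ge\frac12$. They lie in the $r$-neighbourhood of $\Gamma'$, whose area is $2r\mathcal S(\Gamma')+o(r)$. Hence $\mathcal S(\Gamma_1)\le4\mathcal S(\Gamma\setminus\Gamma_0)\le4\mathcal G$, which proves the claim.

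*Step 3: the needles cover most of $D$.* Extend $U$ by $-1$ outside $D$. The segments $-b<t<a$ over $G$ are then needles. Let $\mathcal N$ be their union and $E$ their field, so that $|g|=1_{D\setminus\mathcal N}$ in $D$. We have
$$
|A^+\setminus\mathcal N|=\int_{\Gamma\setminus G}m\,d\mathcal S\le C\mathcal G .
$$
Apply (3.4) with $\xi=\frac12\min\{1,\operatorname{dist}(\cdot,D^c)\}$, or with $\xi=\frac12$ on the torus. This gives
$$
\int_{A^-\setminus\mathcal N}\xi\le\mathcal G+\frac12\int_{\Gamma\setminus G}m\,d\mathcal S\le C\mathcal G .
$$
So $\Gamma\setminus G$ and $D\setminus\mathcal N$ contribute at most $C\mathcal G$ to $\mathcal E_\zeta$. Lemma 2.1 bounds the contribution of $\mathcal N$. ∎

**Corollary 3.3.** *There is an open set $\Omega^*\supset\overline\Omega$, with $\Omega^*=\Omega$ on the torus, such that the following holds for small $\varepsilon$. Every pattern has an extension $U$ and a field $E$ with*
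$$
\int_{\Omega^*/\varepsilon}e\le C\bigl(\mathcal G_\varepsilon(u)+C_\Omega\bigr). \tag{3.5}
$$
*Outside $D$, the extension consists of the parallel stripes of Example 2.3.*

*Proof.* On the torus take $\zeta\equiv1$ in Lemma 3.1. Use the optimal field for $\mathcal F^{OK}_\varepsilon$, and the field of Lemma 3.2 for $\mathcal F^{MK}_\varepsilon$.

For a domain, attach to each boundary component an outer tube of fixed small width, filled as in Example 2.3. Let $\zeta(x)=\zeta_0(\varepsilon x)$, where $\zeta_0$ has compact support in the enlarged domain and equals $1$ on a neighbourhood $\Omega^*$ of $\overline\Omega$. Then $\mathcal R_\zeta\le C_\Omega$.

For $\mathcal F^{OK}_\varepsilon$, join the optimal field in $D$ to the needle field in the tubes. This gives $\mathcal E_\zeta\le\mathcal G_\varepsilon(u)+C_\Omega$. For $\mathcal F^{MK}_\varepsilon$, the extended pattern has rescaled energy at most $\mathcal G_\varepsilon(u)+C_\Omega$, and Lemma 3.2 applies to it. In both cases Lemma 3.1 gives (3.5). ∎

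### 3.3 Local rigidity

**Proposition 3.4.** *Let $U$ be given on $B_{42}$ and put $\delta^2=\int_{B_{40}}e$.*

1. *$\mathcal S(B_{39})\le C(1+\delta^2)$.*
2. *If $\delta\to0$ along a sequence $U_k$, then a subsequence converges in $L^1(B_{30})$ to some $\chi\circ\ell$, and $|\nabla U_k|\rightharpoonup|\nabla(\chi\circ\ell)|$ in $B_{30}$.*
3. *$\min_\ell\|U-\chi\circ\ell\|_{L^1(B_{10})}\le C\delta$.*

*Proof of 1.* By slicing and (3.1),
$$
\frac23\mathcal S(B_{39})\le\int_{B_{40}}\int NH\,dz\,dx\le|B_{40}|+\frac{\delta^2}2 .
$$

*Proof of 2.* By part 1 we may assume that $U_k\to U$ in $L^1(B_{39})$. Let $\zeta\ge0$ be continuous, and positive exactly on $B_{37}$. For each $z$, the integral $\int\zeta N(\cdot,z)$ is lower semicontinuous in $U$, while $\int\zeta\bar N(\cdot,z)$ is continuous. Since $\int\zeta e_0\to0$, the limit satisfies $N=\bar N$ almost everywhere. Moreover, along a subsequence, the measures $|z\cdot\nabla U_k|$ lose no mass in $B_{35}$ for almost every $z$. Integrating over directions gives $|\nabla U_k|\rightharpoonup|\nabla U|$ there.

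Almost every segment of length less than $2$ now contains at most one jump of $U$. Hence both phases are convex in each disc of diameter less than $2$. So the interface in $B_{35}$ consists of straight chords at mutual distance at least $2$.

By (3.3), $\mathcal WU=0$ in $B_{34}$. This forces a chord to meet $\overline B_1$, since otherwise $\mathcal WU=\pm1$ near the origin. By (3.2), each chord produces jumps of $\mathcal WU$ along its two translates by $\pm1$. These can only be cancelled by parallel chords at distance exactly $2$. Iterating, we find a full family of parallel chords with spacing $2$, which leaves no room for other chords in $B_{30}$. Thus $U=\chi\circ\ell$ there.

*Proof of 3.* We may assume that $\delta$ is small. By part 2 we may also assume that $\|U-U_0\|_{L^1(B_{30})}\le\eta$, where $U_0=\chi(x_2+\text{const})$ and $\eta$ is as small as we wish.

Let $B'\subset B_{30}$ be a disc of diameter $1$. Call a line *bad* for $B'$ if $U$ has at least two jumps on its chord. Every segment of length between $5/4$ and $3/2$ that contains such a chord has $N-\bar N\ge2$, and $H$ is bounded below on $B_{3/2}$. So the bad lines have invariant measure at most $C\delta^2$. Consequently
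$$
\bigl|\{(x,h):\ x\pm h\in B',\ U(x+h)=U(x-h)\ne U(x)\}\bigr|\le C\delta^2. \tag{3.6}
$$

*Step 1: away from the interfaces.* Put $r=1/100$. Let $x\in B_{29}$ be at distance at least $r$ from the interfaces of $U_0$, and suppose that $U(x)\ne U_0(x)$. For small $\eta$, at least half of the vectors $h\in B_r$ satisfy $U(x\pm h)=U_0(x)$. By (3.6), such points $x$ form a set of area at most $C\delta^2$.

*Step 2: each interface is almost a graph.* Let $p\in B_{28}$ lie on an interface of $U_0$. Choose a unit vector $v$ with $|v-e_2|\le r$ such that the lines parallel to $v$ that are bad for $B_{1/2}(p)$ have measure at most $C\delta^2$. Use coordinates $p+se_1+tv$, with $|s|,|t|<1/4$.

By this choice and Step 1, there is a set of $s$ of measure at most $C\delta^2$ outside which the following holds. The corresponding line is not bad, and $U=U_0$ on part of each of the two intervals $2r<|t|<3r$. On such a line $U$ has exactly one jump, at a height $f(s)$ with $|f(s)|\le3r$. Set $f=0$ for the remaining $s$.

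In these coordinates $U$ differs from $\pm\operatorname{sgn}(t-f(s))$ by at most $C\delta^2$ in $L^1$. So (3.6) holds for the latter function as well.

*Step 3: the graph is almost straight.* Put $\alpha(s,q)=f(s+q)+f(s-q)-2f(s)$, and suppose that $\alpha>0$. Take two points with abscissae $s\pm q$, each lying below the graph by less than $\alpha/2$. Their midpoint lies above the graph. The case $\alpha<0$ is symmetric. Hence (3.6) gives
$$
\iint_{|s\pm q|<1/4}\alpha(s,q)^2\,ds\,dq\le C\delta^2 .
$$
Let $\rho$ be an even mollifier supported in $(-1/8,1/8)$. For $|s|<1/8$,
$$
\rho*f-f=\frac12\int\rho(q)\,\alpha(s,q)\,dq,\qquad(\rho*f)''=\frac12\int\rho''(q)\,\alpha(s,q)\,dq .
$$
So $f$ is within $C\delta$ of an affine function in $L^2(-1/8,1/8)$. This affine function is small, because $\|f\|_{L^1}\le C(\eta+\delta^2)$.

Apply this at points $p$ spaced $1/20$ apart. The lines obtained at neighbouring points of the same interface agree up to $C\delta$. Together with Step 1, this gives a function $U_1$ with values $\pm1$ such that
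$$
\|U-U_1\|_{L^1(B_{26})}\le C\delta .
$$
The jump set of $U_1$ consists of straight lines $\{\ell_i=0\}$, one close to each interface of $U_0$. We number them upwards and normalize so that $\nabla\ell_i$ is close to $e_2$.

*Step 4: the lines are almost parallel and equally spaced.* By (3.3), every $\xi\in C^2_c(B_{25})$ satisfies
$$
\Bigl|\int\xi\,\mathcal WU_1\Bigr|\le\int\bigl(|\nabla\xi||F|+|\xi||g|\bigr)+\|\mathcal W\xi\|_\infty\|U-U_1\|_{L^1(B_{26})}\le C\delta\|\xi\|_{C^2}.
$$
Near the midline between two consecutive interfaces, (3.2) gives
$$
\mathcal WU_1=\pm\tfrac12\bigl(\operatorname{sgn}(\ell_i-1)-\operatorname{sgn}(\ell_{i+1}+1)\bigr).
$$
Choose $\xi$ supported near this midline and equal to a function $\xi_0(x_1)$ on a narrower band around it. Then $\int\xi\,\mathcal WU_1$ is the integral of $\xi_0$ against the signed vertical distance between the lines $\{\ell_i=1\}$ and $\{\ell_{i+1}=-1\}$. That distance is an affine function of $x_1$, so two choices of $\xi_0$ show that its coefficients are $O(\delta)$.

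Hence $\ell_{i+1}=\ell_i-2+O(\delta)$ for all interfaces meeting $B_{12}$. So $U_1$ is within $C\delta$ of perfect stripes in $L^1(B_{10})$. ∎

*Proof of Theorem 1.1.* Apply part 3 around each point, square, integrate, and use (3.5). Then rescale. ∎

## 4 Strong convergence and the lower bound

We now work in $\Omega^*/\varepsilon$, shrinking $\Omega^*$ slightly if $\Omega$ has a boundary.

### 4.1 Construction of a phase

Take a square lattice with spacing between $1/2$ and $1$. Let $\zeta_k$ be a translation-invariant smooth partition of unity with $\operatorname{supp}\zeta_k\subset B_1(k)$. For each lattice point $k$, let $\ell_k$ minimize $\|U-\chi\circ\ell\|_{L^1(B_{10}(k))}$, and call the minimum $\delta_k$. Put $\bar\delta(x)=\max\{\delta_k:|k-x|\le3\}$. By Proposition 3.4 and (3.5),
$$
\int\bar\delta^2\le C(\mathcal G_\varepsilon+C_\Omega). \tag{4.1}
$$

Suppose that $\chi\circ\ell$ and $\chi\circ\ell'$ differ by a small amount $\eta$ in $L^1$ on a disc of radius $8$. Comparing their interfaces shows that exactly one of the functions $\pm\ell'+4j$ is within $C\eta$ of $\ell$ in $C^1$ on that disc. We call it *aligned* with $\ell$.

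Fix a small $\delta_0$, and call $k$ *regular* if $\delta_{k'}\le\delta_0$ whenever $|k'-k|\le2$. For regular $k$, align these $\ell_{k'}$ with $\ell_k$ and set $\varphi=\sum\zeta_{k'}\ell_{k'}$ on $B_1(k)$. Alignment is unique, so two such phases agree on their common domain up to $\varphi\mapsto\pm\varphi+4j$.

Writing $\nabla\varphi=\varrho\,n(\theta)$ therefore defines $\varrho>0$ and $\theta\in\mathbb R/\pi\mathbb Z$ on the union of these discs. They satisfy
$$
|\nabla\theta|+|\varrho-1|\le C\bar\delta,\qquad n\cdot\nabla\theta=n^\perp\cdot\nabla\log\varrho. \tag{4.2}
$$
The second relation expresses $\operatorname{curl}\nabla\varphi=0$.

Put $\beta=\sum_{k\text{ regular}}\zeta_k$, and set $\theta=0$ where it is not yet defined. Near every point with $\bar\delta\le\delta_0$ we have $\beta\equiv1$.

### 4.2 Entropies

An *even entropy* is a smooth $\pi$-periodic map $\Phi:\mathbb R\to\mathbb R^2$ with $\Phi'(\theta)=\lambda(\theta)n(\theta)$ for some scalar function $\lambda$. The two rows of $M$ are even entropies. The field
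$$
Z=\beta\,\bigl(\Phi(\theta)-\lambda(\theta)\,n^\perp\log\varrho\bigr)
$$
is well defined, because $\lambda n^\perp$ is $\pi$-periodic. Where $\beta\equiv1$, (4.2) gives
$$
\operatorname{div}Z=-\log\varrho\,\operatorname{div}\bigl(\lambda(\theta)n^\perp\bigr),
$$
which is quadratically small. Elsewhere $\operatorname{div}Z$ is bounded and $\bar\delta>\delta_0$. So everywhere
$$
|\operatorname{div}Z|\le C_\Phi\bar\delta^2,\qquad|Z-\Phi(\theta)|\le C_\Phi\bar\delta .
$$
Return to the original variables by setting $Z^\varepsilon(x)=Z(x/\varepsilon)$ and $\theta^\varepsilon(x)=\theta(x/\varepsilon)$. Then (4.1) gives
$$
\int_{\Omega^*}|\operatorname{div}Z^\varepsilon|\le C_\Phi\,\varepsilon(\mathcal G_\varepsilon+C_\Omega),\qquad
\int_{\Omega^*}|Z^\varepsilon-\Phi(\theta^\varepsilon)|^2\le C_\Phi\,\varepsilon^2(\mathcal G_\varepsilon+C_\Omega). \tag{4.3}
$$

### 4.3 Proof of Theorem 1.2, parts 1 and 2

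Assume that $\varepsilon\mathcal G_\varepsilon(u_\varepsilon)$ is bounded above. Let $Z_1^\varepsilon,Z_2^\varepsilon$ be the fields associated with the rows of $M$. They are bounded in $L^\infty$, and their divergences are bounded in $L^1$. By Murat's lemma the divergences are precompact in $H^{-1}_{\rm loc}$. By the div-curl lemma, $\det(Z_1^\varepsilon,Z_2^\varepsilon)$ passes to the weak limit [Ta].

By (4.3), the Young measure $\nu_x$ of a subsequence of $\theta^\varepsilon$ therefore satisfies
$$
\iint\det\bigl(M(\theta)-M(\theta')\bigr)\,d\nu_x(\theta)\,d\nu_x(\theta')=0\quad\text{for a.e. }x .
$$
On the other hand,
$$
\det\bigl(M(\theta)-M(\theta')\bigr)=\frac12\int_{\theta'}^\theta\!\int_{\theta'}^\theta\sin3(s-t)\,\sin(s-t)\,ds\,dt=\frac14\sin^4(\theta-\theta'). \tag{4.4}
$$
So $\nu_x$ is a Dirac mass on $\mathbb R/\pi\mathbb Z$, and $\theta^\varepsilon$ converges in measure. Let $P$ be the limiting line field. Outside $\Omega$ it is the parallel field, by Corollary 3.3.

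It remains to pass from $\theta^\varepsilon$ to the interfaces. Let $\rho$ be a mollification of $H$, supported in $B_3$. The integral of $\rho$ over any family of parallel lines with spacing $2$ equals $1/2$. Let $h$ be a continuous function of the tangent projection $P_U$. Parts 1 and 2 of Proposition 3.4, with Reshetnyak's continuity theorem [AFP], show that for every $\eta>0$
$$
\Bigl|\int\rho(x-y)\,h(P_U(y))\,d\mathcal S(y)-\tfrac12h\bigl(P(\theta(x))\bigr)\Bigr|\le\eta+C_{\eta,h}\int_{B_{40}(x)}e .
$$
Multiply by $\varepsilon^2\xi(\varepsilon x)$, with $\xi\in C_c(\Omega^*)$, and integrate. By (3.5) the last term contributes $O(\varepsilon)$. Since $\eta$ is arbitrary and $\partial\Omega$ is a null set, we obtain $u_\varepsilon\to P$. This proves part 1.

For part 2, pass to a subsequence that realizes the lower limit, which we may assume finite. Then $(Z_1^\varepsilon,Z_2^\varepsilon)\to M(P)$ in $L^2$. The claim follows from (4.3) and the lower semicontinuity of total variation. ∎

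### 4.4 Proof of Theorem 1.2, part 4

We use the classification of zero-states.

**Theorem 4.1 ([GMPS]).** *Let $P$ be a line field on a planar open set, with $\operatorname{div}\Phi(P)=0$ for every even entropy $\Phi$. Then $P$ is locally Lipschitz outside a locally finite set $S$. It is constant along each normal line $x+\mathbb Rn(x)$, until that line meets $S$ or leaves the set. Near each $a\in S$, one has $n(x)=\pm(x-a)/|x-a|$ either in a disc centred at $a$ (a target) or in a half-disc centred at $a$ (a U-turn).*

If $\varepsilon\mathcal G_\varepsilon(u_\varepsilon)\to0$, then (4.3) shows that the hypothesis holds on $\Omega^*$. This gives the first assertion.

On the torus, $\operatorname{div}M(P)=0$ implies $\int\det M(P)=\det\int M(P)$. By (4.4),
$$
\iint\sin^4\bigl(\theta(x)-\theta(y)\bigr)\,dx\,dy=0,
$$
so $P$ is constant. ∎

## 5 The limsup estimate

### 5.1 A single grain boundary

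Consider, in rescaled variables, a straight edge with normal $\nu$ between two grains with affine phases $\varphi^\pm$ and misorientation $\vartheta>0$. We construct a phase whose cost in Lemma 2.2 is at most $C(\vartheta^3+\vartheta|\bar n\cdot\nu|)$ per unit length.

If $\vartheta$ exceeds a small universal constant, we simply include the edge in $X$. Otherwise we use chevrons connected by dislocations. The parabolic shape given to the dislocations is suggested by linear smectic elasticity [dGP].

**Coordinates.** Put $s=\sin(\vartheta/2)$. Choose orthonormal coordinates $(x,z)$, with the $z$-axis parallel to $\bar n$, in which the edge is vertical or has non-negative slope. Let $+$ denote the grain below or to the right of the edge. After changing the signs of the phases and translating the origin,
$$
\varphi^\pm=c_0z\pm sx,\qquad c_0^2+s^2=1 .
$$

**Chevrons.** Let $Q$ be smooth, with $Q(t)=|t|$ for $|t|\ge1$. Set $x_j=2j/s$ and
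$$
\psi_j(x)=Q(s(x-x_j))+2j .
$$
The function $\psi_j$ equals $sx$ to the right of the strip $|x-x_j|<1/s$, and $-sx+4j$ to its left. So $c_0z+\psi_j$ joins the two grains along a vertical line. In the strip it has $\omega\le Cs^2$, so it costs $Cs^3$ per unit length. If the edge is vertical, we use the nearest such chevron.

**Dislocations.** Otherwise, let $(x_j,z_j)$ be the point of the edge with abscissa $x_j$. We have $\psi_{j+1}-\psi_j=Y(s(x-x_j))$, where $Y(t)=Q(t-2)+2-Q(t)$ equals $4$ for $t\le-1$ and $0$ for $t\ge3$.

Fix a smooth non-decreasing function $L_0$ on $(0,\infty)$ with $L_0(t)=\sqrt t$ for $t\le1/2$ and $L_0=1$ for $t\ge2$. Put $L(t)=s^{-1}L_0(s^2t)$, and define
$$
v_j(x,z)=\begin{cases}Y\Bigl(\dfrac{x-x_j}{L(z-z_j)}\Bigr)&z>z_j,\\[1ex]0&z\le z_j,\end{cases}
\qquad\varphi=c_0z+sx+\sum_jv_j\pmod4 .
$$
Modulo $4$, each $v_j$ is smooth except at $(x_j,z_j)$, and vanishes unless $-1<s(x-x_j)<3$. So at most two terms matter at any point. Let $X$ consist of discs of a large universal radius around the points $(x_j,z_j)$.

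**The cost.** Consider the boxes
$$
\mathcal B_j=\{-1\le s(x-x_j)\le3,\ \ 0\le z-z_j\le2s^{-2}\}.
$$
Outside the boxes the sum telescopes, and $\varphi$ locally equals some $c_0z+\psi_j$ modulo $4$. This phase is affine except on the rectangles $\{|x-x_j|\le1/s,\ z_{j-1}\le z\le z_j\}$. These cost $Cs^3$ per unit length of the edge. At distance more than $Cs^{-2}$ from the edge, $\varphi=\varphi^\pm$.

In $\mathcal B_j\setminus X$, write $L=L(z-z_j)$, which is comparable to $\sqrt{z-z_j}$. The derivatives of $v_j$ are supported in a horizontal interval of length $4L$, and
$$
|\partial_xv_j|^2+|\partial_zv_j|+|\nabla^2v_j|+|\nabla^3v_j|\le CL^{-2}.
$$
Writing $\varphi=c_0z+\psi$, we have
$$
|\nabla\varphi|^2-1=2c_0\partial_z\psi+|\nabla\psi|^2-s^2 .
$$
So $\omega$ is bounded by $Cs^2$ plus at most two terms of size $CL^{-2}$, each supported within distance $10$ of its own parabolic region. In particular $\omega\le\omega_0$ off $X$. Each box, including its core, costs at most
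$$
C+Cs^4|\mathcal B_j|+C\int_1^\infty t^{-3/2}\,dt\le C .
$$
There are $\frac s2|\bar n\cdot\nu|$ boxes per unit length of the edge. This gives the required bound.

### 5.2 Proof of Theorem 1.2, part 3

*Step 1: polycrystals.* Let $P$ be constant on each triangle of a fine triangulation of $\mathbb T^2$, with different values on adjacent triangles. Choose an affine phase on each rescaled triangle, and join the phases across the edges as in Section 5.1.

The modifications take place in strips whose width does not depend on $\varepsilon$. So we can add to $X$ discs of fixed radius around the vertices, outside which the strips are disjoint. By Lemma 2.2 and (1.2),
$$
\mathcal G_\varepsilon(u_\varepsilon)\le C\varepsilon^{-1}\mathcal I(P)+O(1).
$$
Outside a set of rescaled area $O(1/\varepsilon)$ the pattern consists of perfect stripes, and its interface has bounded density. Hence $u_\varepsilon\to P$.

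By a diagonal argument it now suffices to approximate any $P\in BV$ in $L^1$ by such fields $P_k$, with $\limsup\mathcal I(P_k)\le\mathcal I(P)$.

*Step 2: finitely many values.* By [DI], $P$ has a bounded real lifting $\theta\in BV$. For $h>0$ and $t\in(0,1)$, put $\theta_{h,t}=h\lfloor\theta/h+t\rfloor$, and let $P_{h,t}$ be the corresponding line field.

Off the jump set of $\theta$, the jumps of $\theta_{h,t}$ have size $h$, and the integrand in (1.1) is at most $h|n\cdot\nu|+Ch^2$. By the coarea formula, their contribution averaged over $t$ is at most $\int|n\cdot D^d\theta|+Ch|D\theta|(\mathbb T^2)$.

On the jump set of $\theta$, the averaged integrand is at most $|\theta^+-\theta^-|$, and it converges to the integrand for $P$ as $h\to0$. By dominated convergence,
$$
\limsup_{h\to0}\int_0^1\mathcal I(P_{h,t})\,dt\le\mathcal I(P).
$$
So we may assume that $P$ takes finitely many values.

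*Step 3: polygons.* By [BCG], a finite partition of a square into sets of finite perimeter can be approximated in $L^1$ by polygonal partitions, with convergence of every interfacial energy with continuous integrand. Apply this in a fundamental square whose boundary carries no part of $|DP|$. The traces converge, so the extra jumps created by periodic extension have vanishing length.

Finally, triangulate the polygons and perturb the values so that adjacent triangles carry different directions. This changes $\mathcal I$ by an arbitrarily small amount. ∎

## 6 Confined patterns

We prove Theorem 1.3.

**Upper bounds.** The tube is Example 2.3, and (3.5) gives $\mathcal G_\varepsilon\ge-C_\Omega$.

For a disc centred at the origin, apply Lemma 2.2 with $\varphi=\operatorname{dist}(\cdot,\partial D)$ and $X$ a central disc of fixed large radius. Then $\omega\le C/|x|$, so $\mathcal G_\varepsilon\le C|\log\varepsilon|+C_\Omega$.

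For a general domain, let $X=\{\operatorname{dist}(\cdot,\partial D)=30\}$. Take $\varphi=\operatorname{dist}(\cdot,\partial D)$ between $X$ and $\partial D$, and $\varphi=x_1$ in the rest of $D$. This gives $\mathcal G_\varepsilon\le C_\Omega/\varepsilon$.

**Lower bound for the disc.** The complex function $q=\beta\exp(2i\theta)$ from Section 4.1 is smooth, and
$$
|\nabla q|^2+(1-|q|^2)^2\le C\bar\delta^2 .
$$
In an outer annulus of width comparable to $1/\varepsilon$, it has modulus $1$ and degree $2$. The Ginzburg–Landau lower bound for maps of non-zero degree [Je, Sa] gives
$$
\int|\nabla q|^2+(1-|q|^2)^2\ge C^{-1}|\log\varepsilon|-C_\Omega .
$$
Now apply (4.1).

**Lower bound for other domains.** Suppose that $\varepsilon\inf\mathcal G_\varepsilon\to0$ along some sequence. We show that $\Omega$ is a tube or a disc.

Section 4 provides a field $P$ on $\Omega^*$ as in Theorem 4.1, equal to the parallel field outside $\Omega$. Its singular set $S\subset\overline\Omega$ is finite. Call a segment a *characteristic* if it avoids $S$ and is normal to the stripes at each of its points. A characteristic extends until it meets $S$ or leaves $\Omega^*$, and two characteristics cannot cross.

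The normals to $\partial\Omega$ are characteristics outside $\Omega$. All but finitely many remain so across a thin two-sided neighbourhood of $\partial\Omega$. So $P$ is the parallel field in that neighbourhood. In particular $S\subset\Omega$, and characteristics meet $\partial\Omega$ orthogonally.

If $S=\emptyset$, then $P$ is Lipschitz on $\overline\Omega$, is tangent to $\partial\Omega$, and satisfies $P\operatorname{div}P=0$. By [PV, Theorem 1.2], proved in [PV2], a domain that carries such a field is a tube.

Now let $a\in S$. Characteristics issue from $a$ in an open set of directions. Choose one whose line avoids the rest of $S$. It reaches $\partial\Omega$ orthogonally, at some distance $r$, and so do its neighbours. Hence $\partial\Omega$ contains an arc of $\partial B_r(a)$.

Let $I$ be the set of $y\in\partial\Omega$ such that $a$ lies on the inward normal at $y$ at distance $r$, $a$ is the centre of curvature at $y$, and $[y,a]\subset\overline\Omega$. This set is closed and non-empty. We show that it is open in $\partial\Omega$.

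Let $y\in I$. The normals at any two distinct points close to $y$ cross at a point close to $a$. In particular, the normal at a nearby point $y'\ne y$ meets the line through $y$ and $a$ only close to $a$. So it avoids $S\setminus\{a\}$ until it has passed a fixed neighbourhood of $a$.

If two such normals missed $a$, they would be crossing characteristics. By continuity, all normals at points near $y$ therefore pass through $a$, and $\partial\Omega$ coincides with $\partial B_r(a)$ near $y$.

Finally, $(y,a]$ does not touch $\partial\Omega$. As a limit of characteristics it would cross the boundary orthogonally, contradicting $[y,a]\subset\overline\Omega$. So the segments $(y',a]$ also lie in $\Omega$ for $y'$ near $y$, and $I$ is open.

Thus $I$ is the whole circle $\partial B_r(a)$, and $B_r(a)\subset\Omega$. Since $\Omega$ is connected, $\Omega=B_r(a)$. ∎
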